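\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calO}{\mathcal O}
\newcommand{\calU}{\mathcal U}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of Fishburn's latent-subset conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fishburn's latent-subset conjecture, recently settled by Dong and Mao, says that for a dual intersecting family $\calF\subseteq2^{[n]}$, some element of $[n]$ lies in at least as many latent subsets of $\calF$ as members of $\calF$.
We give a short self-contained proof by bounding the dimension of one subspace from both sides.
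It uses neither eigenvalues nor any form of Chv\'atal's conjecture.
\end{abstract}

\section{Introduction}
Call a family $\calF\subseteq2^{[n]}$ \emph{intersecting} if any two of its members, equal or not, have a common element.
The \emph{lower latent subsets} of $\calF$ are the sets that lie below a member without being members. They form the family
\[
\calF^L=\{T\subseteq[n]:T\subseteq A\text{ for some }A\in\calF\}\setminus\calF .
\]
By a theorem of Kleitman and Magnanti~\cite{KM}, an intersecting family has at least as many lower latent subsets as members.

An intersecting family is \emph{dual intersecting} if, in addition, no two of its members, equal or not, have union $[n]$.
The members of a family $\mathcal A$ that contain $i$ form its \emph{$i$-star} $\mathcal A(i)$, and $\calF^L(i)$ denotes the $i$-star of $\calF^L$.
In 1987 Fishburn conjectured that for dual intersecting families the Kleitman--Magnanti inequality holds within some star; see~\cite{Fishburn} and the account in~\cite{DM}.
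Dong and Mao~\cite{DM} confirmed this, and our purpose is to give a simpler proof of their theorem.

\begin{theorem}\label{thm:fishburn}
For every $n\ge1$ and every dual intersecting family $\calF\subseteq2^{[n]}$, some $i\in[n]$ satisfies
\[
|\calF^L(i)|\ge|\calF(i)|.
\]
\end{theorem}

The earlier proof rests on the recent solution of Chv\'atal's conjecture~\cite{Chvatal} by Chang, Liu, and Liu~\cite{CLL}.
Dong and Mao extend $\calF$ to a maximal intersecting family, select a coordinate of minimum influence, and reduce the problem to an inequality conjectured by Friedgut, Kahn, Kalai, and Keller~\cite{FKKK}.
They derive that inequality from the weighted star inequality of~\cite{CLL} by adding a coordinate.
They also point out that it can be obtained from Keevash's work on Kahn's flow conjecture~\cite{Keevash}, or from the short eigenvalue argument of Ellis, Filmus, and Friedgut~\cite{EFF}.

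Our proof is direct.
Latent subsets containing $i$ index a spanning set of a subspace, and Parseval's identity shows that this subspace has at least half the dimension of the ambient space.
Since only a spanning set is needed, there are no eigenvectors to construct and no linear independence to check.
The maximal extension, the influence computations, and the intermediate inequality are not needed either.

Several ingredients come from the papers above.
Theorem~\ref{thm:star} below is modelled on~\cite[Theorem~3.3]{DM}. That result is the case of a maximal intersecting family, for which a coordinate of minimum influence is one with a smallest star.
The passage between characters and monomials comes from~\cite{CLL}; see also~\cite[Section~3]{Keevash}.
The even and odd characters are used as two orthonormal bases in~\cite[Section~6]{Keevash}, and squared matrix entries are grouped by symmetric difference in~\cite[Section~2]{EFF}.
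What we add is the dimension count through Lemma~\ref{lem:frames}, carried out directly on a star, together with the pairing argument of Lemma~\ref{lem:count}.

Section~\ref{sec:pre} contains the linear algebra.
Section~\ref{sec:main} proves the inequality for a smallest star and derives Theorem~\ref{thm:fishburn} from it.

\section{Preliminaries}
\label{sec:pre}
An \emph{upset} is a subfamily of $2^{[n]}$ closed under taking supersets, and a \emph{downset} is one closed under taking subsets.
We write $\triangle$ for symmetric difference.

A finite list of vectors $(u_s)$ in a finite-dimensional real inner product space $X$ is a \emph{Parseval frame} if
\[
\sum_s\ip{x}{u_s}^2=\|x\|^2\qquad\text{for all }x\in X.
\]

\begin{lemma}\label{lem:frames}
Let $(u_s)$ and $(w_t)$ be Parseval frames of $X$, and let $V$ be a subspace of $X$. Then
\[
\dim V\ge\sum_{(s,t):\ u_s\in V\text{ or }w_t\in V}\ip{u_s}{w_t}^2,
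\]
with equality when $V=X$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $V$, and let $e_1,\dots,e_d$ be an orthonormal basis of $V$. Using the two frames in turn,
\[
\sum_{s,t}\ip{Pu_s}{w_t}^2
=\sum_s\|Pu_s\|^2
=\sum_{r=1}^d\sum_s\ip{u_s}{e_r}^2
=d.
\]
If $u_s\in V$ or $w_t\in V$, then $\ip{Pu_s}{w_t}=\ip{u_s}{w_t}$, because $P$ is self-adjoint and fixes $V$ pointwise.
The other terms are nonnegative, and there are none when $V=X$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:main}
The intersection condition enters only through the following count.

\begin{lemma}\label{lem:count}
Let $\calU\subseteq2^{[n]}$ be intersecting, and let $i\ne j$ satisfy $|\calU(i)|\le|\calU(j)|$.
Then $|\calU(i)\setminus\calU(j)|\le2^{n-3}$.
\end{lemma}

\begin{proof}
The sets containing exactly one of $i$ and $j$ form $2^{n-2}$ complementary pairs, and $\calU$ has at most one set from each pair. Hence
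\[
|\calU(i)\setminus\calU(j)|+|\calU(j)\setminus\calU(i)|\le2^{n-2}.
\]
By hypothesis, the first summand is at most the second.
\end{proof}

\begin{theorem}\label{thm:star}
Let $n\ge2$. Let $\calU\subseteq2^{[n]}$ be an intersecting upset, and let $\calD\subseteq2^{[n]}$ be a downset with $A\cup B\ne[n]$ for all $A,B\in\calD$.
If $i\in[n]$ minimizes $|\calU(i)|$, then
\[
|\calD(i)\setminus\calU|\ge\tfrac12|\calD(i)|.
\]
\end{theorem}

\begin{proof}
Split the subsets of $[n]$ that contain $i$ into the family $\calE$ of those of even size and the family $\calO$ of those of odd size.
Each has $N=2^{n-2}$ members.
Give $X=\mathbb R^{\calD(i)}$ the standard inner product, and for $S\in\calE\cup\calO$ define $v_S\in X$ by
\[
v_S(A)=N^{-1/2}(-1)^{|S\cap A|},\qquad A\in\calD(i).
\]

\medskip
\noindent\textbf{Step 1. Show that $(v_S)_{S\in\calE}$ and $(v_T)_{T\in\calO}$ are Parseval frames.}
For $A,B\in\calD(i)$, consider
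\[
\sum_{S\in\calE}v_S(A)v_S(B)=\frac1N\sum_{S\in\calE}(-1)^{|S\cap(A\triangle B)|}.
\]
This equals $1$ if $A=B$.
Otherwise, pick $j\in A\triangle B$ and $k\in[n]\setminus(A\cup B)$.
The elements $i,j,k$ are distinct, so $S\mapsto S\triangle\{j,k\}$ permutes $\calE$.
It also reverses the sign of every term, so the sum is $0$.
Expanding the square now gives $\sum_{S\in\calE}\ip{x}{v_S}^2=\|x\|^2$ for all $x\in X$.
The same argument applies to $\calO$.

\medskip
\noindent\textbf{Step 2. Find a small subspace containing $v_S$ for every $S\notin\calU$.}
For $C\subseteq[n]$, define $m_C\in X$ by $m_C(A)=1$ if $C\subseteq A$ and $m_C(A)=0$ otherwise. Put
\[
V=\operatorname{span}\{m_C:C\in\calD(i)\setminus\calU\}.
\]
Let $S\in\calE\cup\calO$. The binomial expansion of $(1-2)^{|S\cap A|-1}$ gives
\[
v_S=-N^{-1/2}\sum_{C:\ i\in C\subseteq S}(-2)^{|C|-1}m_C .
\]
If $S\notin\calU$, then no $C$ in this sum belongs to the upset $\calU$.
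Moreover, $m_C=0$ whenever $C$ is outside the downset $\calD$.
Thus $v_S\in V$ for every $S\in(\calE\cup\calO)\setminus\calU$.

\medskip
\noindent\textbf{Step 3. Bound $\dim V$ from below.}
Call a pair $(S,T)\in\calE\times\calO$ \emph{good} if $S\notin\calU$ or $T\notin\calU$.
Partition $\calE\times\calO$ into classes according to $R=S\triangle T$, which is an odd subset of $[n]\setminus\{i\}$.
The class of $R$ consists of the $N$ pairs $(S,S\triangle R)$ with $S\in\calE$, and
\[
\ip{v_S}{v_T}=\frac1N\sum_{A\in\calD(i)}(-1)^{|R\cap A|}
\]
is constant on it.
Fix $j\in R$.
In each pair of the class, exactly one set avoids $j$, and that set determines the pair.
If the pair is not good, that set lies in $\calU(i)\setminus\calU(j)$.
By Lemma~\ref{lem:count}, this happens for at most $N/2$ pairs.
So at least half of every class is good.
Together with Steps~1 and~2 and Lemma~\ref{lem:frames}, applied to $V$ and to $X$, this yields
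\[
|\calD(i)\setminus\calU|
\ge\dim V
\ge\sum_{(S,T)\text{ good}}\ip{v_S}{v_T}^2
\ge\frac12\sum_{(S,T)\in\calE\times\calO}\ip{v_S}{v_T}^2
=\frac12|\calD(i)|.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fishburn}]
For $n=1$ the only dual intersecting family is empty, so let $n\ge2$.
Let $\calU$ consist of all supersets, and $\calD$ of all subsets, of members of $\calF$.
As $\calF$ is dual intersecting, these families satisfy the hypotheses of Theorem~\ref{thm:star}.
Take $i$ minimizing $|\calU(i)|$.
Since $\calF\subseteq\calU$ and $\calF^L=\calD\setminus\calF$,
\[
|\calF^L(i)|\ge|\calD(i)\setminus\calU|\ge\tfrac12|\calD(i)|
=\tfrac12\bigl(|\calF(i)|+|\calF^L(i)|\bigr).
\]
Rearranging gives $|\calF^L(i)|\ge|\calF(i)|$.
\end{proof}

\section*{Statement on AI use}
An AI model worked out the argument and wrote this note, drawing on the sources credited in the introduction.

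\end{document}
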